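\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ro}{\R^n\setminus\{o\}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Knn}{\mathcal{K}^n_n}
\newcommand{\Pn}{\mathcal{P}^n}
\newcommand{\Pnn}{\mathcal{P}^n_n}
\newcommand{\GL}{\mathrm{GL}(n)}
\newcommand{\SL}{\mathrm{SL}(n)}
\newcommand{\SO}{\mathrm{SO}(n)}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\LC}{\mathrm{LC}(\R^n)}
\newcommand{\LCs}{\mathrm{LC}_{sc}(\R^n)}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\hm}{\mathcal{H}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\epi}{epi}

\title{\bf Laplace transforms with respect to valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
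\maketitle

\begin{abstract}
Continuous and logarithmic translation covariant valuations on convex bodies are classified, with no assumption on their behaviour under linear maps. They are the Laplace transforms in which volume is replaced by a continuous, translation invariant valuation. This yields Hadwiger-type theorems for $\SO$ covariant transforms and for homogeneous valuations on log-concave functions. On polytopes, the $\SL$ covariant case is solved for $n\ge2$ without any regularity assumption, which settles a conjecture of B\"or\"oczky, Domokos, Freyer, Haberl, Harcos and Li.
\end{abstract}

\section{Introduction}

Let $\Kn$ be the set of convex bodies (nonempty compact convex sets) in $\R^n$ and $\Pn$ the set of polytopes. Their $n$-dimensional members form the sets $\Knn$ and $\Pnn$. The \emph{Laplace transform} of $K\in\Kn$ is
\[
\lt K(x)=\int_K e^{-x\cdot y}\,dy,\qquad x\in\R^n .
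\]
It is a standard tool in convex geometry, used for instance in Klartag's work \cite{Kla06} on the slicing problem.

A map $Z$ from a family of sets to an abelian group is a \emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
whenever all four sets belong to the family. For families of functions, union and intersection are replaced by the pointwise maximum $\vee$ and minimum $\wedge$. We write $\Val(\R^n)$ for the space of continuous, translation invariant, real valued valuations on $\Kn$. By Hadwiger's theorem \cite{Had57}, its rotation invariant elements are the linear combinations of the intrinsic volumes $V_0,\dots,V_n$.

Let $F(X)$ be the space of all real functions on $X$. A map $Z$ with values in $F(\R^n)$ or $F(\Ro)$ is \emph{logarithmic translation covariant} if
\[
Z(K+y)(x)=e^{-x\cdot y}ZK(x)
\]
for all $K,x,y$. For a subgroup $G$ of $\GL$, it is \emph{$G$ covariant} if
\begin{equation}\label{eq:cov}
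Z(\phi K)(x)=|\det\phi|\,ZK(\phi^tx)
\end{equation}
for all $K,x$ and $\phi\in G$. It is \emph{positively $\GL$ covariant} if \eqref{eq:cov} holds whenever $\det\phi>0$, and \emph{continuous} if $K\mapsto ZK(x)$ is continuous in the Hausdorff metric for each $x$. Li and Ma proved the following.

\begin{thm}[\cite{LM17}]\label{thm:LM}
The continuous, positively $\GL$ covariant and logarithmic translation covariant valuations $Z:\Knn\to C(\R^n)$ are the constant multiples of $\lt$.
\end{thm}

For $n\geq3$, Li \cite{Li21,Li23} replaced $\GL$ by $\SL$, keeping the continuity of $Z$. Two more valuations then appear, $e^{h_K(-x)}$ and $e^{-h_K(x)}$, where $h_K$ is the support function. Lattice polygons were treated by Freyer, Ludwig and Rubey \cite{FLR} and by B\"or\"oczky, Domokos, Freyer, Haberl, Harcos and Li \cite{BDF}. All of these results rest on covariance under a large group of linear maps.

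Our main result uses no linear group. For $\varphi\in\Val(\R^n)$, with $\varphi(\emptyset)=0$, define the \emph{Laplace transform with respect to $\varphi$} by
\begin{equation}\label{eq:def}
\lt_\varphi K(x)=\int_0^\infty\varphi\big(\{y\in K: e^{-x\cdot y}\ge r\}\big)\,dr .
\end{equation}
Thus $\lt_{V_n}=\lt$. Integration over level sets is the device by which quermassintegrals were extended to functions in \cite{BCF14,MR13}.

\begin{thm}\label{thm:main}
A map $Z:\Knn\to F(\R^n)$ is a continuous and logarithmic translation covariant valuation if and only if for every $x\in\R^n$ there is $\varphi_x\in\Val(\R^n)$ such that
\[
ZK(x)=\lt_{\varphi_x}K(x)
\]
for every $K\in\Knn$. The valuations $\varphi_x$ are unique. For $\phi\in\GL$, the relation \eqref{eq:cov} holds for all $K$ and $x$ if and only if $\varphi_x\circ\phi=|\det\phi|\,\varphi_{\phi^tx}$ for all $x$. The same statements hold with $\Kn$ in place of $\Knn$.
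\end{thm}

The proof gives an explicit formula for $\varphi_x$. Through it, classification results in $\Val(\R^n)$ carry over to transforms. In particular, the recent description of zonal valuations by Knoerr \cite{Kno24} and by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO} leads to a Hadwiger-type theorem. Let $D_x$ be the unit ball of $x^\perp$, let $\hm^k$ be Hausdorff measure, and let $\nu$ be the outer unit normal of the set over whose boundary we integrate.

\begin{thm}\label{thm:SO}
Let $n\ge3$. A map $Z:\Knn\to F(\R^n)$ is a continuous, $\SO$ covariant and logarithmic translation covariant valuation if and only if $K\mapsto ZK(o)$ is a linear combination of intrinsic volumes and, for each $r>0$, there are $a_r,b_r\in\R$ and $g_{1,r},\dots,g_{n-1,r}\in C[-1,1]$ vanishing at $1$ such that
\begin{equation}\label{eq:SO}
ZK(x)=a_re^{h_K(-x)}+b_r\lt K(x)+\sum_{j=1}^{n-1}\int_{\bd(K+jD_x)}g_{j,r}\Big(\frac{x\cdot\nu(y)}{r}\Big)e^{-x\cdot y}\,d\hm^{n-1}(y)
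\end{equation}
for every $K\in\Knn$ and $|x|=r$. The data $a_r,b_r,g_{j,r}$ are unique.
\end{thm}

On polytopes we can dispense with the continuity of $Z$. First, the conclusion of Theorem \ref{thm:LM} already follows from covariance under a single dilation.

\begin{thm}\label{thm:dil}
Let $Z:\Pnn\to F(\R^n)$ be a logarithmic translation covariant valuation such that $Z(2P)(x)=2^nZP(2x)$ for all $P$ and $x$, and such that each function $ZP$ is continuous at the origin. Then $Z=c\lt$ for some $c\in\R$.
\end{thm}

Theorem \ref{thm:LM} follows by approximation. Some condition at the origin is needed, since $\lt$ may be multiplied by any $0$-homogeneous function of $x$.

Next we drop all regularity assumptions. For $P\in\Pn$ and $x\ne o$, let
\[
A_{P,x}(t)=|x|^{-1}\hm^{n-1}\big(\{y\in P:x\cdot y=t\}\big),\qquad t\in\R .
\]
This function is piecewise polynomial of degree at most $n-1$. The jump $J_k(P,x,t)=A_{P,x}^{(k)}(t+)-A_{P,x}^{(k)}(t-)$ of its $k$th derivative is zero for all but finitely many $t$.

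\begin{thm}\label{thm:SL}
Let $n\ge2$. A map $Z:\Pn\to F(\Ro)$ is an $\SL$ covariant and logarithmic translation covariant valuation if and only if there are $c_1,c_2\in\R$ and additive functions $\beta,\alpha_0,\dots,\alpha_{n-1}:\R\to\R$ such that
\begin{equation}\label{eq:SL}
\begin{split}
ZP(x)={}&c_1e^{h_P(-x)}+c_2e^{-h_P(x)}+e^{h_P(-x)}\beta\big(A_{P,x}(-h_P(-x))\big)\\
&+\sum_{k=0}^{n-1}\sum_{t\in\R}e^{-t}\alpha_k\big(J_k(P,x,t)\big)
\end{split}
\end{equation}
for every $P\in\Pn$ and $x\ne o$. The constants and the additive functions are unique.
\end{thm}

\begin{cor}\label{cor:GL}
Let $n\ge2$ and let $Z:\Pn\to F(\Ro)$ be a logarithmic translation covariant valuation.

{\rm(i)} $Z$ is positively $\GL$ covariant if and only if \eqref{eq:SL} holds with $c_1=c_2=0$ and with linear $\beta,\alpha_0,\dots,\alpha_{n-1}$. In this case there is $c\in\R$ such that $ZP(x)=c\lt P(x)$ whenever $y\mapsto x\cdot y$ is injective on the vertices of $P$.

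{\rm(ii)} $Z$ is continuous and $\SL$ covariant if and only if there are $c_1,c_2,c_3\in\R$ such that $ZP(x)=c_1e^{h_P(-x)}+c_2e^{-h_P(x)}+c_3\lt P(x)$ for all $P$ and $x$.
\end{cor}

For $n\ge3$, part (ii) is Li's result \cite{Li23}; the planar case is not covered there. Part (i) decides \cite[Conjecture 2]{BDF}, which asserts that every $\GL$ covariant and logarithmic translation covariant valuation on $\Pn$ with values in the measurable functions is a multiple of $\lt$. For $n\ge2$, this is true if functions that agree almost everywhere are identified, since $ZP=c\lt P$ outside finitely many hyperplanes. It is false pointwise. Indeed, the third term of \eqref{eq:SL}, with $\beta(r)=r$ and the value $0$ at $o$, satisfies the hypotheses, and for $P\in\Pnn$ it is nonzero exactly on the inner normal rays of the facets. For $n=1$ this term becomes $e^{h_P(-x)}/|x|$, so there the conjecture fails in both senses.

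Finally we turn to functions. Let $\LC$ consist of the functions $e^{-u}$, where $u:\R^n\to(-\infty,\infty]$ is convex, lower semicontinuous, not identically $\infty$, and $u(y)\to\infty$ as $|y|\to\infty$. Let $\LCs$ be the subset on which $u(y)/|y|\to\infty$. Convergence means epi-convergence of the exponents. A map $z$ is \emph{$q$-homogeneous} if $z(\lambda f)=\lambda^qz(f)$ for $\lambda>0$. Mussnig \cite{Mus21} classified the continuous, homogeneous, translation invariant valuations on $\LC$ that are $\SL$ invariant. For $\SO$ invariance, the Hadwiger theorem of Colesanti, Ludwig and Mussnig \cite{CLM24} is the case $q=0$ on $\LCs$. We solve the case $q=1$, and hence every $q>0$ by the substitution $f\mapsto f^q$. Points of $\R^{n+1}$ are written as $(y,s)$, and $D=D_{e_{n+1}}$.

\begin{thm}\label{thm:LC}
Let $z$ be a real function on $\LC$ or on $\LCs$.

{\rm(i)} $z$ is a continuous, $1$-homogeneous and translation invariant valuation if and only if there is $\varphi\in\Val(\R^{n+1})$ such that $z(e^{-u})=\lt_\varphi(\epi u)(e_{n+1})$ for all $u$.

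{\rm(ii)} Let $n\ge2$. Then $z$ is a continuous, $1$-homogeneous, translation and $\SO$ invariant valuation if and only if there are $c\in\R$ and $g_1,\dots,g_n\in C[-1,0]$ vanishing at $-1$ such that
\begin{equation}\label{eq:LC}
z(e^{-u})=c\int_{\R^n}e^{-u(y)}\,dy+\sum_{j=1}^n\int_{\bd(\epi u+jD)}g_j(e_{n+1}\cdot\nu)\,e^{-s}\,d\hm^n(y,s)
\end{equation}
for all $u$. The data $c,g_1,\dots,g_n$ are unique.
\end{thm}

\section{Preliminaries and Notation}

Our reference for convex bodies is \cite{Sch14}. We write $o$ for the origin, $e_1,\dots,e_n$ for the standard basis, $B^n$ for the unit ball, $\kappa_n$ for its volume, and $[\,\cdot\,]$ for convex hulls. Valuations vanish on $\emptyset$. A valuation is \emph{simple} if it vanishes on bodies of dimension less than $n$. A real valued map $\mu$ is called \emph{$x$-exponential} if $\mu(K+y)=e^{-x\cdot y}\mu(K)$ for all $K$ and $y$.

If $K,L,K\cup L,M\in\Kn$, then
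\begin{equation}\label{eq:sallee}
(K\cup L)+M=(K+M)\cup(L+M),\qquad (K\cap L)+M=(K+M)\cap(L+M).
\end{equation}
A valuation on $\Pn$ satisfies the inclusion-exclusion principle, and it induces an additive map on the group generated by the indicator functions of polytopes \cite[Theorems 6.2.1 and 6.2.3]{Sch14}.

By McMullen's theorem \cite{McM77}, every $\varphi\in\Val(\R^n)$ is uniquely a sum of elements of $\Val(\R^n)$ that are homogeneous of degrees $0,\dots,n$. The part of degree $0$ is constant, and the part of degree $n$ is a multiple of $V_n$ \cite{Had57}. A continuous function on $\Kn$ is bounded on the bodies in a fixed ball, by the Blaschke selection theorem. Hence there is $\gamma=\gamma(\varphi)$ with
\begin{equation}\label{eq:growth}
|\varphi(K)|\le\gamma(1+R)^n\qquad\text{whenever }K\subset RB^n .
\end{equation}

For $g\in C(S^{n-1})$, let $S_g(K)=\int g\,dS_{n-1}(K,\cdot)$, where $S_{n-1}(K,\cdot)$ is the surface area measure. Then $S_g\in\Val(\R^n)$, and $S_g=0$ if $g$ is linear. We use two classification theorems.

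\begin{thm}[Klain \cite{Kla95}, Schneider \cite{Sch96}]\label{thm:KS}
The simple elements of $\Val(\R^n)$ are the valuations $cV_n+S_g$ with $c\in\R$ and odd $g\in C(S^{n-1})$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{BHO}}]\label{thm:BHO}
Let $n\ge3$, $1\le i\le n-1$ and $w\in S^{n-1}$. An $i$-homogeneous $\varphi\in\Val(\R^n)$ is invariant under the rotations fixing $w$ if and only if
\[
\varphi(K)=\int_{S^{n-1}}f(w\cdot v)\,dS(K[i],D_w[n-1-i],v)
\]
for some $f\in C[-1,1]$, where $S$ denotes the mixed area measure. The function $f$ is unique up to a multiple of $\tau\mapsto\tau$.
\end{thm}

The following reformulation involves only surface area measures.

\begin{lem}\label{lem:zonal}
Let $n\ge3$ and $w\in S^{n-1}$. If $\varphi\in\Val(\R^n)$ is invariant under the rotations fixing $w$, then there are unique $a,b\in\R$ and $g_1,\dots,g_{n-1}\in C[-1,1]$ vanishing at $1$ such that
\begin{equation}\label{eq:zonal}
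\varphi(K)=a+bV_n(K)+\sum_{j=1}^{n-1}\int_{S^{n-1}}g_j(w\cdot v)\,dS_{n-1}(K+jD_w,v),\qquad K\in\Kn .
\end{equation}
\end{lem}

\begin{proof}
The homogeneous parts of $\varphi$ inherit the invariance. For $1\le i\le n-1$, the part of degree $i$ is given in Theorem \ref{thm:BHO} by a unique $f_i$ with $f_i(1)=0$. We have
\[
S_{n-1}(K+jD_w,\cdot)=\sum_{i=0}^{n-1}\binom{n-1}{i}j^{\,n-1-i}S(K[i],D_w[n-1-i],\cdot).
\]
So the two sides of \eqref{eq:zonal} agree in degrees $1,\dots,n-1$ if and only if $f_i=\binom{n-1}{i}\sum_jj^{\,n-1-i}g_j$ for these $i$. This Vandermonde system has a unique solution. Degrees $0$ and $n$ then determine $a$ and $b$.
\end{proof}

Fix $x\ne o$. We call a nonempty closed convex set $C$ \emph{$x$-admissible} if there are $\delta>0$ and $\omega\in\R$ with
\begin{equation}\label{eq:adm}
x\cdot y\ge\delta|y|-\omega\qquad\text{for all }y\in C .
\end{equation}
Convex bodies are $x$-admissible. Put $C_t=\{y\in C:x\cdot y\le t\}$ and $m(C)=\min_{y\in C}x\cdot y=-h_C(-x)$. For closed sets, $C^i\to C$ means that each point of $C$ is a limit of points $y_i\in C^i$, and that all cluster points of sequences $y_i\in C^i$ lie in $C$. For uniformly bounded convex bodies this is Hausdorff convergence, and for epigraphs it is epi-convergence.

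\begin{lem}\label{lem:trunc}
Let $C^i\to C$, where all sets are $x$-admissible with the same $\delta,\omega$. Then $C^i_t\to C_t$ for $t>m(C)$, and $C^i_t$ is eventually empty for $t<m(C)$. Also, $t\mapsto C_t$ is continuous on $[m(C),\infty)$.
\end{lem}

\begin{proof}
For fixed $t$, the sets $C^i_t$ lie in a fixed ball, and all cluster points of sequences taken from them lie in $C_t$. This proves the claim for $t<m(C)$. If $t>m(C)$, the points of $C$ with $x\cdot y<t$ are dense in $C_t$ by convexity, and each of them is a limit of points of $C^i_t$. The same density gives left continuity of $t\mapsto C_t$. Right continuity follows from compactness and $C_t=\bigcap_{s>t}C_s$.
\end{proof}

\section{Laplace transforms}

This section establishes the properties of $\lt_\varphi$. Clearly $\lt_\varphi K(o)=\varphi(K)$. For $x\ne o$, we use \eqref{eq:def} for all $x$-admissible sets $C$. The substitution $r=e^{-t}$ gives
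\begin{equation}\label{eq:def2}
\lt_\varphi C(x)=\int_\R e^{-t}\varphi(C_t)\,dt .
\end{equation}

\begin{thm}\label{thm:prop}
Let $\varphi\in\Val(\R^n)$ and $x\ne o$. Then $C\mapsto\lt_\varphi C(x)$ is a finite, $x$-exponential valuation on $x$-admissible sets. It is continuous along sequences as in Lemma \ref{lem:trunc}, and in particular on $\Kn$. Moreover, for $K\in\Kn$, $\phi\in\GL$ and all $x\in\R^n$,
\begin{equation}\label{eq:equiv}
\lt_\varphi(\phi K)(x)=\lt_{\varphi\circ\phi}K(\phi^tx).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:adm}, the integrand in \eqref{eq:def2} vanishes for $t<-\omega$ and is otherwise bounded in absolute value by $\gamma e^{-t}(1+(t+\omega)/\delta)^n$. Finiteness and continuity follow from Lemma \ref{lem:trunc} and dominated convergence. The valuation property holds because $C\mapsto C_t$ commutes with unions and intersections. The map is $x$-exponential because
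\begin{equation}\label{eq:shift}
(C+y)_t=C_{t-x\cdot y}+y .
\end{equation}
Finally, \eqref{eq:equiv} follows from \eqref{eq:def} and $x\cdot\phi y=\phi^tx\cdot y$.
\end{proof}

\begin{lem}\label{lem:ex}
Let $x\ne o$ and $w=x/|x|$, and let $C$ be $x$-admissible. Then $\lt_{V_0}C(x)=e^{h_C(-x)}$ and $\lt_{V_n}C(x)=\lt C(x):=\int_Ce^{-x\cdot y}dy$. If $C$ has interior points and $g\in C(S^{n-1})$, then
\begin{equation}\label{eq:bd}
\lt_{S_g}C(x)=\int_{\bd C}g(\nu(y))e^{-x\cdot y}\,d\hm^{n-1}(y)+|x|\,g(w)\,\lt C(x).
\end{equation}
If $C+D_w$ has interior points and $\varphi$ is given by \eqref{eq:zonal} with $g_j(1)=0$, then
\begin{equation}\label{eq:zt}
\lt_\varphi C(x)=ae^{h_C(-x)}+b\lt C(x)+\sum_{j=1}^{n-1}\int_{\bd(C+jD_w)}g_j(w\cdot\nu(y))e^{-x\cdot y}\,d\hm^{n-1}(y).
\end{equation}
\end{lem}

\begin{proof}
The first formula is immediate from \eqref{eq:def2}, and the second is Fubini's theorem. Unless $\{x\cdot y=t\}$ supports $C$, which happens for at most two values of $t$, we have
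\[
S_g(C_t)=\int_{\bd C\cap\{x\cdot y\le t\}}g(\nu)\,d\hm^{n-1}+g(w)\,\hm^{n-1}(C\cap\{x\cdot y=t\}).
\]
Multiply by $e^{-t}$ and integrate. Fubini's theorem applies, since the surface area of $C_t$ grows polynomially, and gives \eqref{eq:bd}. Since $(C+jD_w)_t=C_t+jD_w$, applying \eqref{eq:bd} to $C+jD_w$ gives \eqref{eq:zt}.
\end{proof}

\section{Characterizations of Laplace transforms}

We treat convex bodies first, then polytopes, and then log-concave functions.

\subsection{Laplace transforms on convex bodies}

The first lemma shows that it does not matter whether lower dimensional bodies are allowed.

\begin{lem}\label{lem:ext}
Let $x\in\R^n$. An $x$-exponential valuation $\mu$ on $\Knn$ has a unique extension to an $x$-exponential valuation on $\Kn$. It is given by
\begin{equation}\label{eq:ext}
\mu(K)=\sum_{k\in\{1,2\}^n}c_k(x)\,\mu\Big(K+\sum_{i=1}^n[o,k_ie_i]\Big),
\end{equation}
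where the $c_k$ are continuous functions that do not depend on $\mu$. In particular, the extension is continuous if $\mu$ is. The same holds for $\Pnn$ and $\Pn$.
\end{lem}

\begin{proof}
By \eqref{eq:sallee}, the bodies $K+[o,e_i]$ and $K+[e_i,2e_i]$ have union $K+[o,2e_i]$ and intersection $K+e_i$. So every $x$-exponential valuation on $\Knn$ or on $\Kn$ satisfies
\[
\mu(K)=(1+e^{x_i})\,\mu(K+[o,e_i])-e^{x_i}\mu(K+[o,2e_i])
\]
throughout its domain. Using this for $i=1,\dots,n$ gives \eqref{eq:ext}. The right side of \eqref{eq:ext} involves only $n$-dimensional bodies, which proves uniqueness. By \eqref{eq:sallee}, it defines an $x$-exponential valuation on $\Kn$, which proves existence. The proof for polytopes is identical.
\end{proof}

If $Z$ is logarithmic translation covariant, both sides of \eqref{eq:cov} are $\phi^tx$-exponential in $K$. By uniqueness, any relation \eqref{eq:cov} therefore passes to the extension.

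The key step is that \eqref{eq:def2} can be inverted.

\begin{lem}\label{lem:inv}
Let $x\ne o$ and let $\mu$ be a continuous, $x$-exponential valuation on $\Kn$. There is exactly one $\varphi\in\Val(\R^n)$ with $\mu(K)=\lt_\varphi K(x)$ for all $K\in\Kn$, namely
\begin{equation}\label{eq:inv}
\varphi(K)=e^T\mu(K)-\int_{-\infty}^Te^t\mu(K_t)\,dt,\qquad\text{where }T\ge h_K(x).
\end{equation}
\end{lem}

\begin{proof}
Since $K_t=K$ for $t\ge h_K(x)$, the right side of \eqref{eq:inv} does not depend on $T$. So one value of $T$ serves for all bodies in a given ball. The right side is then a valuation, because each $K\mapsto\mu(K_t)$ is one. It is continuous by Lemma \ref{lem:trunc} and bounded convergence. By \eqref{eq:shift}, its value at $K+y$, computed with $T+x\cdot y$ in place of $T$, is
\[
e^{T+x\cdot y}e^{-x\cdot y}\mu(K)-\int_{-\infty}^{T+x\cdot y}e^{t-x\cdot y}\mu(K_{t-x\cdot y})\,dt,
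\]
which equals its value at $K$. Thus \eqref{eq:inv} defines an element of $\Val(\R^n)$.

It remains to show that, for any $\varphi\in\Val(\R^n)$, the identity $\mu(K)=\lt_\varphi K(x)$ holds on $\Kn$ if and only if \eqref{eq:inv} does. Fix $K$ and let $m=m(K)$. For $s\ge m$ put
\[
U(s)=\int_m^se^{-t}\varphi(K_t)\,dt,\qquad W(s)=\int_m^se^t\mu(K_t)\,dt .
\]
These functions are $C^1$ by Lemma \ref{lem:trunc}, and they vanish at $m$. Note that $(K_s)_t=K_{\min\{s,t\}}$. Hence the identity $\mu(K_s)=\lt_\varphi K_s(x)$ reads
\[
e^{-s}W'(s)=U(s)+U'(s),\qquad\text{that is,}\qquad W'=(e^sU)' .
\]
The identity \eqref{eq:inv} for $K_s$, with $T=s$, reads
\[
e^sU'(s)=W'(s)-W(s),\qquad\text{that is,}\qquad U'=(e^{-s}W)' .
\]
Each of them holds for all $s\ge m$ if and only if $W=e^sU$. Since $K_s=K$ for large $s$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps in the statement have the required properties by Theorem \ref{thm:prop}. Conversely, fix $x$ and extend $\mu(K)=ZK(x)$ to $\Kn$ by Lemma \ref{lem:ext}. If $x=o$, take $\varphi_o=\mu$. Otherwise take $\varphi_x$ from Lemma \ref{lem:inv}. The two lemmas also give uniqueness. By \eqref{eq:equiv}, the relation \eqref{eq:cov} says that
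\[
\lt_{\varphi_x\circ\phi}K(\phi^tx)=\lt_{|\det\phi|\varphi_{\phi^tx}}K(\phi^tx).
\]
By uniqueness, this holds for all $K$ if and only if $\varphi_x\circ\phi=|\det\phi|\,\varphi_{\phi^tx}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SO}]
By \eqref{eq:zt}, the right side of \eqref{eq:SO} is of the form $\lt_{\varphi_x}K(x)$, and it is clearly $\SO$ covariant. Conversely, let $Z$ have the stated properties, and let $\varphi_x$ be as in Theorem \ref{thm:main}. Then $\varphi_x$ is invariant under all rotations fixing $x$. For $x=o$, Hadwiger's theorem applies. For $x=re_n$, Lemma \ref{lem:zonal} and \eqref{eq:zt} give \eqref{eq:SO}. As both sides are $\SO$ covariant, it holds whenever $|x|=r$. Uniqueness follows from the uniqueness in Theorem \ref{thm:main} and Lemma \ref{lem:zonal}.
\end{proof}

Simple valuations can also be described explicitly.

\begin{cor}
Let $x\ne o$. A function $\mu$ on $\Kn$ is a continuous, simple and $x$-exponential valuation if and only if it vanishes outside $\Knn$ and there is an odd $g\in C(S^{n-1})$ with
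\[
\mu(K)=\int_{\bd K}g(\nu(y))e^{-x\cdot y}\,d\hm^{n-1}(y),\qquad K\in\Knn .
\]
\end{cor}

\begin{proof}
By \eqref{eq:def2} and \eqref{eq:inv}, the valuation $\mu$ in Lemma \ref{lem:inv} is simple if and only if $\varphi$ is. By Theorem \ref{thm:KS}, this means that $\varphi=cV_n+S_g$ with $g$ odd. Adding a linear function to $g$, we may assume that $c=-|x|\,g(x/|x|)$. Now use \eqref{eq:bd}.
\end{proof}

\subsection{Laplace transforms on polytopes}

The idea of cutting a large simplex along a lattice comes from \cite[Lemma 4.3]{LM17}.

\begin{proof}[Proof of Theorem \ref{thm:dil}]
Extend $Z$ to $\Pn$ by Lemma \ref{lem:ext}. All hypotheses persist, by \eqref{eq:ext} and the remark after that lemma. Extend $Z$ further to the sets whose indicator functions are integer combinations of indicator functions of polytopes. Logarithmic translation covariance and continuity at $o$ still hold.

Let $v_1,\dots,v_n$ be a basis, let $\Lambda$ be the lattice it generates, and let $\Pi=\{\sum t_iv_i:0\le t_i<1\}$. Let $T=[o,v_1,\dots,v_k]$ with $0\le k\le n$, and put $E_j=jT\cap\Pi$ for integers $j\geq0$. Note that $E_j=E_n$ for $j\ge n$. For a positive integer $N$ and $p=\sum p_iv_i\in\Lambda$, the set $NT\cap(\Pi+p)$ is empty unless $p\in NT$. In that case it equals $E_{j(p)}+p$, where $j(p)=N-\sum p_i$. So, if $N$ is a power of $2$,
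\[
ZT(x)=N^{-n}Z(NT)(x/N)=N^{-n}\sum_{p\in\Lambda\cap NT}e^{-x\cdot p/N}\,ZE_{j(p)}(x/N).
\]
Fix $x$ and let $N\to\infty$. The summands are uniformly bounded for large $N$, since $ZE_0,\dots,ZE_n$ are continuous at $o$. If $k<n$, there are $O(N^{n-1})$ summands, so $ZT(x)=0$. If $k=n$, then $E_{j(p)}=\Pi$ for all but $O(N^{n-1})$ points $p$. We then have a Riemann sum, and $ZT(x)=\lt T(x)\,Z\Pi(o)/V_n(\Pi)$.

Hence $Z$ is simple, and for each $n$-simplex $T$ there is $c_T\in\R$ with $ZT=c_T\lt T$. If $T_1\subset T$ are $n$-simplices, dissect $T$ into $n$-simplices $T_1,\dots,T_l$. Then $\sum_i(c_{T_i}-c_T)\lt T_i=0$. The Laplace transform is injective on compactly supported integrable functions, so $c_{T_1}=c_T$. Any two simplices lie in a third, so $c_T$ does not depend on $T$. Triangulating an arbitrary polytope completes the proof.
\end{proof}

We now prepare the proof of Theorem \ref{thm:SL}. Let $n\ge2$. We have
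\begin{equation}\label{eq:A}
A_{P+y,x}(t)=A_{P,x}(t-x\cdot y),\qquad A_{\phi P,x}(t)=|\det\phi|\,A_{P,\phi^tx}(t).
\end{equation}
The second identity holds because $A_{P,x}(t)$ is the volume of $(P\cap\{x\cdot y=t\})+[o,v]$ for any $v$ with $x\cdot v=1$.

\begin{lem}\label{lem:terms}
Each term of \eqref{eq:SL} is an $\SL$ covariant and logarithmic translation covariant valuation.
\end{lem}

\begin{proof}
The covariance properties follow from \eqref{eq:A}. The map $P\mapsto A_{P,x}$ is a valuation, and hence so is $P\mapsto\alpha_k(J_k(P,x,t))$.

For the other terms, let $P\cup Q$ be convex, and let $P^-$ denote the face of $P$ on which $x\cdot y$ is minimal. If $m(P)=m(Q)$, then $(P\cup Q)^-=P^-\cup Q^-$ and $(P\cap Q)^-=P^-\cap Q^-$. If $m(P)<m(Q)$, then a segment from a point of $Q^-$ to a point of $P^-$ lies in $P\cup Q$ and meets $Q$ only at its first point. So $Q^-\subset P$, and therefore $(P\cup Q)^-=P^-$ and $(P\cap Q)^-=Q^-$. In both cases the valuation identity holds for the first and third terms. The second term is treated like the first.
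\end{proof}

Call $y_n$ the \emph{height} of $y$, and call a set \emph{horizontal} if the height is constant on it. Let $G$ be the group of affine maps of determinant $1$ that preserve the height. For $a<b$, an \emph{$(a,b)$-polytope} is a polytope whose vertices have exactly the two heights $a$ and $b$. An $(a,b)$-simplex has \emph{type} $(i,j)$ if it has $i+1$ vertices of height $a$ and $j+1$ of height $b$. We use three elementary facts.

\begin{itemize}
\item[(A)] Two $(a,b)$-simplices of the same type are $G$-equivalent if their dimension is less than $n$, or if they are $n$-dimensional and have the same volume. Two horizontal simplices of the same height and dimension are $G$-equivalent if this dimension is less than $n-1$, or if it is $n-1$ and they have the same $(n-1)$-volume.

Indeed, match the vertices by a height preserving affine bijection. In the cases of small dimension, a free horizontal direction allows us to adjust the determinant. In the other cases the determinant is $\pm1$, and its sign changes if two vertices of equal height are exchanged.

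\item[(B)] An interior point $v$ of a horizontal edge $[v_0,v_1]$ cuts a simplex $[v_0,v_1,v_2,\dots]$ into $[v_0,v,v_2,\dots]$ and $[v,v_1,v_2,\dots]$. These have the same vertex heights as the original, their volumes are in any prescribed ratio, and they meet in $[v,v_2,\dots]$. Such dissections are standard for $\SL$ valuations; see \cite{LR17,Li21}.

\item[(C)] Cutting a polytope that is not horizontal at the heights of its vertices gives $(a,b)$-polytopes. A triangulation of an $(a,b)$-polytope without new vertices consists of $(a,b)$-simplices and horizontal simplices.
\end{itemize}

In the next two lemmas, $\mu$ is a $G$ invariant, $e_n$-exponential valuation on $\Pn$, and $A_P=A_{P,e_n}$.

\begin{lem}\label{lem:low}
There are unique $c_1,c_2\in\R$ and a unique additive $\beta$ such that $\mu$ becomes simple after subtracting the first three terms of \eqref{eq:SL}, evaluated at $x=e_n$.
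\end{lem}

\begin{proof}
Let $S$ be an $(a,b)$-simplex of dimension less than $n$, or a horizontal simplex of height $a$ and dimension less than $n-1$. If $S$ has a horizontal edge, cut it as in (B), and let $S'$ be the common part of the two pieces. By (A), $\mu(S)=2\mu(S)-\mu(S')$, so $\mu(S)=\mu(S')$. Repeating this gives $\mu(S)=\mu([ae_n,be_n])$ in the first case and $\mu(S)=e^{-a}\mu(\{o\})$ in the second.

The function $\xi(h)=\mu([o,he_n])-e^{-h}\mu(\{o\})$, $h\ge0$, satisfies
\[
\xi(h)+e^{-h}\xi(1)=\xi(h+1)=\xi(1)+e^{-1}\xi(h).
\]
So $\xi(h)=c_1(1-e^{-h})$ for some $c_1$ (the same device is used in \cite[Section 3]{Li23}). With $c_2=\mu(\{o\})-c_1$, we get $\mu([ae_n,be_n])=c_1e^{-a}+c_2e^{-b}$ for $a\le b$. After subtracting the first two terms of \eqref{eq:SL}, $\mu$ therefore vanishes on all simplices considered so far.

By (A), we now have $\mu(S)=\beta(\hm^{n-1}(S))$ for $(n-1)$-simplices $S\subset e_n^\perp$, with some function $\beta$ on $(0,\infty)$. By (B), $\beta$ is additive, so it extends to an additive function on $\R$. Subtract the third term of \eqref{eq:SL}, which is zero on the simplices of the first paragraph. Then $\mu$ vanishes on all horizontal simplices and on all $(a,b)$-simplices of dimension less than $n$. By (C) and inclusion-exclusion, $\mu$ is simple. Vertical segments determine $c_1,c_2$, and horizontal simplices then determine $\beta$.
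\end{proof}

\begin{lem}\label{lem:simple}
If $\mu$ is simple, then there are unique additive functions $\alpha_0,\dots,\alpha_{n-1}$ such that $\mu(P)=\sum_k\sum_te^{-t}\alpha_k(J_k(P,e_n,t))$ for all $P\in\Pn$.
\end{lem}

\begin{proof}
Let $E$ be the space of real polynomials of degree at most $n-1$, and let $E'$ be the real vector space of all additive maps $E\to\R$. Fix $a<b$. For $0\le i\le n-1$, let $p_i$ be the multiple of $(b-t)^i(t-a)^{n-1-i}$ with integral $1$ over $[a,b]$. These polynomials form a basis of $E$.

Let $S$ be an $(a,b)$-simplex of type $(i,n-1-i)$. Its section at height $t\in(a,b)$ is the direct Minkowski sum of its bottom and top faces, scaled by $\frac{b-t}{b-a}$ and $\frac{t-a}{b-a}$. So $A_S=V_n(S)p_i$ on $(a,b)$. By (A) and (B),
\begin{equation}\label{eq:gamma}
\mu(S)=\gamma_i(V_n(S))
\end{equation}
for an additive $\gamma_i:\R\to\R$, which depends on $a,b$. Define $M_{a,b}\in E'$ by $M_{a,b}(\sum r_ip_i)=\sum\gamma_i(r_i)$. By (C),
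\begin{equation}\label{eq:M}
\mu(P)=M_{a,b}(A_P)
\end{equation}
for every $n$-dimensional $(a,b)$-polytope $P$, where $A_P$ stands for the polynomial with which it agrees on $(a,b)$. The polynomials $A_S$ generate $E$ as a group, so \eqref{eq:M} determines $M_{a,b}$.

Define commuting linear operators $\rho_h$ on $E'$ by
\[
(\rho_hM)(p)=e^{-h}M\big(p(\cdot+h)\big),\qquad h\in\R .
\]
Cutting $S$ at a height $c\in(a,b)$, and translating $S$ by $he_n$, we obtain from \eqref{eq:M} that
\[
M_{a,b}=M_{a,c}+M_{c,b},\qquad M_{a+h,b+h}=\rho_hM_{a,b}.
\]
Hence $M_{0,h}+\rho_hM_{0,1}=M_{0,h+1}=M_{0,1}+\rho_1M_{0,h}$ for $h>0$, that is,
\[
(I-\rho_1)M_{0,h}=(I-\rho_h)M_{0,1}.
\]
The $n$th difference of each $p\in E$ is zero, so $e\rho_1-I$ is nilpotent and $I-\rho_1$ is invertible. Put $N=(I-\rho_1)^{-1}M_{0,1}$. Then $M_{0,h}=(I-\rho_h)N$, and so $M_{a,b}=\rho_aN-\rho_bN$. Write $N(p)=\sum_k\alpha_k(p^{(k)}(0))$ with additive functions $\alpha_k$. Then
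\begin{equation}\label{eq:M2}
M_{a,b}(p)=\sum_{k=0}^{n-1}\Big(e^{-a}\alpha_k\big(p^{(k)}(a)\big)-e^{-b}\alpha_k\big(p^{(k)}(b)\big)\Big).
\end{equation}
For $P\in\Pnn$, summing over the pieces in (C) gives the asserted formula. For lower dimensional $P$, both sides vanish. Conversely, the asserted formula implies \eqref{eq:M2}, hence $(I-\rho_1)N=M_{0,1}$, which determines the $\alpha_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
One direction is Lemma \ref{lem:terms}. Conversely, $\mu(P)=ZP(e_n)$ is a $G$ invariant, $e_n$-exponential valuation. Lemmas \ref{lem:low} and \ref{lem:simple} give \eqref{eq:SL} at $x=e_n$, with unique data. Both sides are $\SL$ covariant, and $\SL$ acts transitively on $\Ro$. So \eqref{eq:SL} holds for every $x\ne o$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GL}]
Let $\mu(P)=ZP(e_n)$ and $\phi_\lambda=\mathrm{diag}(\lambda,1,\dots,1)$ for $\lambda>0$.

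(i) The listed maps are $\GL$ covariant by \eqref{eq:A}. Conversely, suppose that $Z$ is $\SL$ covariant and that $\mu(\phi_\lambda P)=\lambda\mu(P)$ for all $\lambda>0$. Since $A_{\phi_\lambda P}=\lambda A_P$, the uniqueness in Lemmas \ref{lem:low} and \ref{lem:simple} gives
\[
c_i=\lambda c_i,\qquad\beta(\lambda r)=\lambda\beta(r),\qquad\alpha_k(\lambda r)=\lambda\alpha_k(r).
\]
So $c_1=c_2=0$, and the additive functions are linear.

Now let $y\mapsto x\cdot y$ be injective on the vertices of $P$. Then the third term of \eqref{eq:SL} vanishes. Triangulate $P$ without new vertices. For an $n$-simplex $S$ with distinct vertex values $t_0,\dots,t_n$, the formula of Curry and Schoenberg \cite{CS66} states that
\[
A_{S,x}(t)=nV_n(S)\sum_{i=0}^n\frac{\max\{t-t_i,0\}^{n-1}}{\prod_{l\ne i}(t_l-t_i)} .
\]
Hence $J_k(P,x,\cdot)=0$ for $k<n-1$. Integration by parts gives
\[
\lt P(x)=\int_\R e^{-t}A_{P,x}(t)\,dt=\sum_{k=0}^{n-1}\sum_te^{-t}J_k(P,x,t).
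\]
Thus $ZP(x)=\alpha_{n-1}(1)\lt P(x)$.

(ii) The listed maps have the stated properties. Conversely, apply Theorem \ref{thm:SL} and subtract the first two terms of \eqref{eq:SL}, which are continuous. Then $\mu$ vanishes on $(n-1)$-simplices that are not horizontal, so $\beta=0$ by continuity. The functions $\gamma_i$ in \eqref{eq:gamma} are continuous, hence linear. By \eqref{eq:M}, $\mu(\phi_\lambda P)=\lambda\mu(P)$ for all $P$. By the proof of (i), there is $c_3$ such that, for each $x\ne o$, we have $ZP(x)=c_3\lt P(x)$ on a dense set of polytopes. Continuity finishes the proof.
\end{proof}

\subsection{Laplace transforms on log-concave functions}

We pass from bodies in $\R^{n+1}$ to functions on $\R^n$ by taking lower boundaries. This device was used for epi-translation invariant valuations by Knoerr \cite{Kno21}, in dual form, and by Knoerr and Ulivelli \cite{KU24}. Unless stated otherwise, truncations $C_t$ are taken with respect to $e_{n+1}$.

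\begin{proof}[Proof of Theorem \ref{thm:LC}]
(i) If $e^{-u_i}\to e^{-u}$ in $\LC$, then there are $a>0$ and $b\in\R$ with $u_i(y),u(y)>a|y|+b$ for all $i$ and $y$ \cite[Lemma 8]{CLM19}. So the epigraphs are $e_{n+1}$-admissible with common constants. Maxima and minima of functions $e^{-u}$ correspond to unions and intersections of epigraphs. Translations of $e^{-u}$ correspond to horizontal translations of $\epi u$, and multiplication by $e^{-h}$ corresponds to translation by $he_{n+1}$. By Theorem \ref{thm:prop}, the map $e^{-u}\mapsto\lt_\varphi(\epi u)(e_{n+1})$ has the stated properties.

Conversely, let $z$ have these properties. For $K\in\mathcal K^{n+1}$, put
\[
u_K(y)=\inf\{s:(y,s)\in K\},\qquad f_K=e^{-u_K}\in\LCs .
\]
Since $\epi u_K=K+\{se_{n+1}:s\ge0\}$, the map $K\mapsto f_K$ is continuous. If $K\cup L$ is convex, then a vertical line that meets both $K$ and $L$ also meets $K\cap L$. Hence $f_{K\cup L}=f_K\vee f_L$ and $f_{K\cap L}=f_K\wedge f_L$. So $\mu(K)=z(f_K)$ is a continuous, $e_{n+1}$-exponential valuation on $\mathcal K^{n+1}$. Let $\varphi$ be given by Lemma \ref{lem:inv}. For $C=\epi u$ and $T\ge\min u$,
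\[
z(f_{C_T})=\int_{-\infty}^Te^{-t}\varphi(C_t)\,dt+e^{-T}\varphi(C_T).
\]
As $T\to\infty$, the epigraphs of $u_{C_T}$ increase to $C$, so $f_{C_T}\to e^{-u}$. The last term tends to $0$ by \eqref{eq:growth}. Thus $z(e^{-u})=\lt_\varphi C(e_{n+1})$.

(ii) Given $c$ and $g_j$, extend each $g_j$ continuously to $[-1,1]$ with $g_j(1)=0$. The set $\epi u+D$ always has interior points, and $\lt(\epi u)(e_{n+1})=\int e^{-u}$. By \eqref{eq:zt} in $\R^{n+1}$ and by (i), the right side of \eqref{eq:LC} is a continuous, $1$-homogeneous, translation invariant valuation on $\LC$. It is clearly $\SO$ invariant.

Conversely, let $z$ have the stated properties. For $r>0$, write
\[
I_r(g)=\int_{\bd(\epi u+rD)}g(e_{n+1}\cdot\nu)\,e^{-s}\,d\hm^n .
\]
This depends only on the restriction of $g$ to $[-1,0]$. By \eqref{eq:inv}, the valuation $\varphi$ constructed in (i) is invariant under the rotations fixing $e_{n+1}$. So Lemma \ref{lem:zonal} and \eqref{eq:zt} give
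\begin{equation}\label{eq:pre}
z(e^{-u})=a\max e^{-u}+b\int_{\R^n}e^{-u}+\sum_{j=1}^nI_j(g_j)
\end{equation}
with $g_j\in C[-1,0]$. To bring this into the form \eqref{eq:LC}, let
\[
Q(r)=\lt(\epi u+rD)(e_{n+1})=\int_{\min u}^\infty e^{-t}\,V_n(\{u\le t\}+rB^n)\,dt .
\]
By Steiner's formula, $Q$ is a polynomial of degree $n$ with leading coefficient $\kappa_n\max e^{-u}$, and $Q(0)=\int e^{-u}$. Let $\eta(\tau)=-\tau$ and $\theta(\tau)=\sqrt{1-\tau^2}$. Formula \eqref{eq:bd} for a linear function gives $I_r(\eta)=Q(r)$. The coarea formula for the function $s$ on $\bd(\epi u+rD)$ gives
\[
I_r(\theta)=\int_{\min u}^\infty e^{-t}\,\hm^{n-1}\big(\bd(\{u\le t\}+rB^n)\big)\,dt=Q'(r).
\]
By Lagrange interpolation of $Q'$, the numbers $\max e^{-u}$ and $Q(j)-Q(0)$ are linear combinations of $I_1(\theta),\dots,I_n(\theta)$, with coefficients independent of $u$. Now insert
\[
I_j(g_j)=I_j\big(g_j-g_j(-1)\eta\big)+g_j(-1)Q(j)
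\]
into \eqref{eq:pre}. Since $\theta$ and $g_j-g_j(-1)\eta$ vanish at $-1$, we obtain \eqref{eq:LC}.

For uniqueness, suppose that the right side of \eqref{eq:LC} vanishes on $\LCs$. By continuity and the approximation in (i), it vanishes on $\LC$. Fix $p>0$, and take $u(y)=p\max\{|y|-r,0\}$ with $r\ge0$. Let $\psi(r)=n\kappa_n\int_0^\infty(r+\sigma)^{n-1}e^{-p\sigma}d\sigma$. Since $g_j(-1)=0$, we get
\[
c\big(\kappa_nr^n+\psi(r)\big)+\sqrt{1+p^2}\,\sum_{j=1}^ng_j\Big(\frac{-1}{\sqrt{1+p^2}}\Big)\psi(r+j)=0\qquad\text{for all }r\ge0 .
\]
The polynomial $\psi$ has degree exactly $n-1$, so $c=0$. Its translates $\psi(\cdot+1),\dots,\psi(\cdot+n)$ are linearly independent, by Taylor's formula and the Vandermonde determinant. As $p>0$ is arbitrary, all $g_j$ vanish.
\end{proof}

We conclude with the functional counterpart of Theorem \ref{thm:main}. Let $\ell_x(y)=x\cdot y$. A map $z:\LCs\to F(\R^n)$ is logarithmic translation covariant if $z(f(\cdot-y))(x)=e^{-x\cdot y}z(f)(x)$, and continuity is again meant pointwise in $x$.

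\begin{cor}
A map $z:\LCs\to F(\R^n)$ is a continuous, $1$-homogeneous and logarithmic translation covariant valuation if and only if for every $x\in\R^n$ there is $\varphi_x\in\Val(\R^{n+1})$ such that
\[
z(e^{-u})(x)=\lt_{\varphi_x}\big(\epi(u+\ell_x)\big)(e_{n+1})
\]
for every $e^{-u}\in\LCs$.
\end{cor}

\begin{proof}
Multiplication by $e^{\ell_x}$ is a homeomorphism of $\LCs$ that preserves $\vee$ and $\wedge$, and $e^{\ell_x}f(\cdot-y)=e^{x\cdot y}(e^{\ell_x}f)(\cdot-y)$. So $z$ has the stated properties if and only if, for every $x$, the map $f\mapsto z(e^{\ell_x}f)(x)$ is a continuous, $1$-homogeneous and translation invariant valuation. Apply Theorem \ref{thm:LC}(i).
\end{proof}

The choice $\varphi_x=V_{n+1}$ gives the classical Laplace transform $\int_{\R^n}f(y)e^{-x\cdot y}dy$.

\end{document}
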